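# Abundant tangencies force generators with boundary of almost full dimension.

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\kappa>0$ we exhibit a $C^2$-open set of volume-preserving Bernoulli diffeomorphisms of the four-torus, containing an explicit analytic map, with the following property. Every finite partition whose boundary has upper box dimension less than $4-\kappa$ has strictly smaller entropy than the diffeomorphism. Thus all finite generators, which exist by Krieger's theorem, have boundary of dimension at least $4-\kappa$.

## 1. Introduction

This paper asks how regular a generating partition of a smooth ergodic system can be made. We find that, for an open set of conservative diffeomorphisms, the boundary of any generator must be a fractal that almost fills the manifold.

Let $g$ be a diffeomorphism of a closed $d$-dimensional manifold, preserving a smooth probability measure $m$. For a finite Borel partition $\mathcal P$, write $h_m(g,\mathcal P)$ for its entropy and $\partial\mathcal P$ for the union of the boundaries of its atoms. The supremum of $h_m(g,\mathcal P)$ over all $\mathcal P$ is $h_m(g)$. The closed $r$-neighborhood of a set $K$ is denoted by $K_r$, and its upper box dimension by $\overline{\dim}_BK$. Note that
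$$\overline{\dim}_BK<d-\kappa\quad\Longrightarrow\quad m(K_r)=O(r^\kappa).\tag{1}$$

**Definition 1.1.** The partition $\mathcal P$ is a *generator* if its two-sided itineraries separate the points of a set of full measure. In that case $h_m(g,\mathcal P)=h_m(g)$.

Krieger [Kr] proved that a finite generator exists whenever $m$ is ergodic. His atoms are only measurable. The basic way to obtain atoms with a reasonable shape is through expansiveness.

**Definition 1.2.** Put $\Gamma_r(z)=\{z':d(g^jz,g^jz')\le r\text{ for all }j\in\mathbb Z\}$. The measure $m$ is *almost expansive* if, for some $r>0$, we have $\Gamma_r(z)=\{z\}$ almost everywhere. The map $g$ is *entropy expansive* if, for some $r>0$, every $\Gamma_r(z)$ has zero topological entropy.

**Theorem 1.1** ([Bo1, Theorem 3.5]). *If $g$ is entropy expansive, then $h_m(g,\mathcal P)=h_m(g)$ for every finite partition of small enough diameter.*

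Liao, Viana and Yang [LVY] showed that this hypothesis holds $C^1$-away from homoclinic tangencies. Near a tangency, stable and unstable manifolds can cross several times in a small region, and this gives distinct orbits that never separate. That mechanism is used in [DN, PV] to destroy entropy expansiveness, and we use it too. Burguet, Liao and Yang [BLY] proved that the failure can be $C^2$-robust. These results do not concern orbits typical for volume, and they do not exclude a well-placed generator.

In fact, Grassberger and Kantz [GK] proposed to build generators by passing the boundary through the tangencies; see also [JK], and [CP] for conservative maps. Geometric generators for a class of billiards are constructed in [BaC]. The obstructions known to us concern generators with an additional property: Markov partitions [Bo3], independent generators (Lind, see [Bo2]), and one-sided generators of toral endomorphisms [Le]. They leave open whether an ergodic conservative diffeomorphism always has a generator with piecewise smooth boundary, or at least with boundary of dimension close to $d-1$.

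We answer both questions negatively. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $B=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and let $\pi_1$ denote the first coordinate. Berger and Carrasco [BC] introduced the maps
$$f_N(x,y,\omega)=\big(2x-y+N\sin x+\pi_1(B^N\omega),\ x,\ B^{2N}\omega\big),\qquad (x,y)\in\mathbb T^2,\ \omega\in\mathbb T^2,$$
and proved that they are robustly nonuniformly hyperbolic. From now on $m$ is normalized Lebesgue measure on $\mathbb T^4$.

**Theorem 1.2** (Obata [Ob]). *For large $N$, every $g\in\mathrm{Diff}^2_m(\mathbb T^4)$ sufficiently $C^2$-close to $f_N$ is Bernoulli.*

Fix $0<\kappa<1$. We show that, for every large enough $N$, there is a neighborhood $\mathcal U$ of $f_N$ in $\mathrm{Diff}^2_m(\mathbb T^4)$, made of Bernoulli maps, on which the next three theorems hold.

**Theorem 1.** *Let $g\in\mathcal U$. For every $r>0$ and almost every $z$ we have $\Gamma_r(z)\ne\{z\}$. In particular, volume is not almost expansive.*

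A carefully placed boundary might still separate these orbits. Our main result says that it cannot, unless it is very large.

**Theorem 2.** *Let $g\in\mathcal U$ and let $\mathcal P$ be a finite Borel partition with $m((\partial\mathcal P)_r)=O(r^\kappa)$. Then $h_m(g,\mathcal P)<h_m(g)$.*

**Theorem 3.** *Let $g\in\mathcal U$. Every finite generator $\mathcal P$ of $(g,m)$ satisfies $\overline{\dim}_B\,\partial\mathcal P\ge4-\kappa$. In particular, no finite generator has piecewise smooth or Lipschitz boundary. Moreover, $g$ is not entropy expansive.*

No bound is placed on the number of atoms. The parameter $N$ depends on $\kappa$, and we do not claim that a single map forces dimension exactly $4$.

### 1.1 Idea of the proofs

Suppose that the stable and unstable directions of a point make an angle at most $\delta$, at a place where the unstable manifold is strongly curved. Then the two manifolds meet a second time. We call the second point a *twin*. Its orbit stays within $\delta$ of the first one.

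We show that these near tangencies fill a set of measure roughly $\delta$. This is far less than the measure $\delta^\kappa$ allowed for a $\delta$-neighborhood of $\partial\mathcal P$, so comparing volumes is not enough.

However, the base expands much faster than the fibers. The position of a point to precision $\delta$ therefore says almost nothing about the angle. As a result, near tangencies occupy only a fraction of roughly $\delta$ of that neighborhood. Most of them avoid $\partial\mathcal P$ at all times and share their itinerary with a twin. Absolute continuity and Pinsker's formula turn this into a loss of entropy.

As in [BC], strong unstable arcs serve as the source of randomness. The linear holonomies are those of [BGV]. Our upper bound for small angles is an analogue of Wegner's estimate for random Schrödinger operators [We].

## 2. Near tangencies imply twin orbits.

This section constructs the twins and proves Theorem 1. Let $\lambda>1$ be the larger eigenvalue of $B$, and put
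$$\tau=\kappa/100,\qquad \epsilon=\tau^2,\qquad M=\lceil 6/\kappa\rceil,\qquad L=\lambda^N,\qquad \sigma=N^{-1+20\epsilon}.$$
Inequalities are asserted for $N$ large in terms of $\kappa$, and $\mathcal U$ is chosen after $N$. The letters $C,c$ denote positive absolute constants. The constants $C_g,c_g$ may depend on $g$ and on the partition. We write $v=(v^1,v^2)$ for vectors of $\mathbb R^2$, call $v^2/v^1$ the slope, and write $v\wedge w$ for the determinant.

Given $0<\eta\le N^{-8}$, every $g$ close enough to $f_N$ has the following properties.

**(G1)** There is a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$ with dimensions $1,2,1$. The expansion along $E^{uu}$ lies in $[L^2/2,2L^2]$. Along a strong unstable leaf parametrized by length, $1/(2L)\le|x'|\le1/L$.

**(G2)** The bundle $E^c$ is tangent to an invariant foliation by $C^2$ tori, which are graphs of small slope over the coordinates $(x,y)$. In these coordinates, the map induced by $g$ from one leaf to the next has first and second derivatives within $\eta$ of those of $(x,y)\mapsto(2x-y+N\sin x,x)$. Its derivative at $z$ thus satisfies
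$$\left\|A(z)-\begin{pmatrix}V(z)&-1\\1&0\end{pmatrix}\right\|\le\eta,\qquad V=2+N\cos x.$$
In particular $\|A^{\pm1}\|\le2N$ and $1/2\le\det A\le2$. Also $|y(gz)-x(z)|\le\eta$.

**(G3)** The function $A$ is $\frac13$-Hölder, with a constant depending only on $N$.

**(G4)** Let $W(z)$ be the strong unstable arc of length $2$ centered at $z$, and let $|\cdot|$ denote length. For every Borel set $Y$,
$$c_g\,m(Y)\le\int|Y\cap W(z)|\,dm(z)\le C_g\,m(Y).$$

Indeed, for $f_N$ the invariance equation shows that $E^{uu}$ is spanned by $(\xi,e)$, where $e$ is the unit expanding eigenvector of $B$ and $\xi=L^{-1}(\pi_1e,0)+O(NL^{-3})$. Both unit eigenvectors of $B$ satisfy $0.52<|\pi_1e|<0.86$. This gives (G1).

Property (G2) is the $C^2$ persistence of a $2$-normally hyperbolic fibration [HPS, §§6–7]. For (G3), apply the Hölder estimate of [BS, §6.1] to $E^{ss}\oplus E^c$ and $E^c\oplus E^{uu}$. It gives uniform constants and the exponent $\log(L^2/4N)/\log(2L^4/N)$, which tends to $1/2$. Property (G4) holds because, in strong unstable foliation boxes, the conditional measures of $m$ have densities bounded above and below [Pe, Chapter 7].

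**Symmetry.** Let $\iota$ exchange $x$ and $y$. Then $\iota f_N^{-1}\iota$ is given by the formula for $f_N$, with $B^{-1}$ in place of $B$. So we may assume that every statement proved for $g$ also holds for $\tilde g=\iota g^{-1}\iota$.

We write $A^k(z)$, $k\in\mathbb Z$, for the cocycle generated by $A$, and put $x_j=x(g^jz)$.

### 2.1 Strong unstable arcs.

A *unit arc* is a strong unstable arc of length between $1$ and $2$. A *long arc* is the image under $g$ of a unit arc.

**Lemma 2.1.** *If $\eta$ is small enough, the limit $H_{pq}=\lim_{k\to\infty}A^k(g^{-k}q)A^{-k}(p)$ exists whenever $p,q$ lie on one strong unstable leaf. It satisfies*
$$H_{qr}H_{pq}=H_{pr},\qquad A(q)H_{pq}=H_{gp,gq}A(p).$$
*If $p,q$ lie on one long arc, then $\|H_{pq}-I\|\le N^{-7}$.*

*Proof.* Let $p,q$ lie on one long arc. Their preimages under $g^{k+1}$ are joined by an arc of length at most $d_k=2(2/L^2)^k$. By (G1)–(G3), the terms of index $k$ and $k+1$ in the limit differ by at most
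$$(2N)^{2k+1}\big(Nd_k/L+\min\{2\eta,\,C_Nd_k^{1/3}\}\big),$$
where $C_N$ depends only on $N$. The first terms sum to at most $CN^2/L$. The sum of the second terms tends to $0$ with $\eta$, by dominated convergence. For general $p,q$, iterate backwards. The two identities follow from the definition. ∎

A nonzero field $v$ on a strong unstable arc is *coherent* if $v(q)=H_{pq}v(p)$ for all $p,q$. Its images $v_j=A^jv$ are coherent on the image arcs.

**Lemma 2.2.** *Let $v$ be coherent on a long arc $\beta$, and let $\hat v=Av$. There is a number $r_0$ such that, at each point of $\beta$,*
$$\text{either}\quad|\hat v^1|>N|\hat v^2|\quad\text{or}\quad|\hat v^1/\hat v^2-(V-r_0)|\le N^{-4}.$$
*If the slope of $v$ at some point has modulus at most $N$, we may take $r_0$ to be that slope, and the second alternative holds on all of $\beta$.*

*Proof.* Where $|v^1|<|v|/(4N)$, we have $|\hat v^1|\ge|v|/2$ and $|\hat v^2|\le|v|/(3N)$. At the other points, (G2) gives
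$$|\hat v^1/\hat v^2-(V-v^2/v^1)|\le CN^2\eta.$$
By Lemma 2.1, the slopes at any two of these other points differ by at most $CN^{-5}$. Under the last hypothesis, the same lemma shows that all points of $\beta$ are of the second kind. ∎

In particular, for $1/N\le t\le N$,
$$\text{the values of $V$ on }\{|\hat v^1|\le t|\hat v^2|\}\subset\beta\text{ lie in an interval of length }3t.\tag{2}$$

Given a unit arc $\gamma$, cut $g\gamma$ into at most $4L^2$ unit arcs, its *children*. Repeating this cuts $g^j\gamma$ into the arcs of *generation* $j$.

By (G1), the coordinate $x$ makes between $cL$ and $CL$ turns along a long arc. Each full passage through an interval $I\subset\mathbb T$ has length between $L|I|$ and $2L|I|$. Hence, if $|I|\ge N^{-2}$,
$$\text{at most }C|I|L^2\text{ children meet }\{x\in I\},\text{ and at least }c|I|L^2\text{ lie inside it.}\tag{3}$$

**Lemma 2.3.** *Let $\gamma$ be a unit arc, $Y\subset\gamma$ a Borel set, $J\subset\{1,\dots,k\}$ and $N^{-2}\le\rho\le1$. Suppose that, for each $j\in J$ and each arc $\gamma'$ of generation $j-1$, the values of $x$ on $g\gamma'\cap g^jY$ are covered by four intervals of length $\rho$. Then $|Y|\le C^k\rho^{\#J}$.*

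*Proof.* By (3), at most $(CL^2)^k\rho^{\#J}$ arcs of generation $k$ meet $g^kY$. The preimage of each has length at most $2(2/L^2)^k$. ∎

### 2.2 Points with a good past or a good future.

**Definition 2.1.** Let $\mathcal G^+$ be the set of points $z$ having a unit vector $s=s(z)$ such that, for every $k\ge1$,
$$|A^k(z)s|\le\sigma^k,\qquad\#\{0\le i<k:|\sin x(g^iz)|<N^{-2\epsilon}\}\le\epsilon k.$$
Define $\mathcal G_0^+\subset\mathcal G^+$ in the same way, with $\sigma^k/2$ and $N^{-\epsilon}$ in place of $\sigma^k$ and $N^{-2\epsilon}$. Define $\mathcal G^-$, $\mathcal G_0^-$ and the vector $u(z)$ by using $A^{-k}$ and $y(g^{-i}z)$ instead.

These sets are closed. Since $\det A^{\pm k}\ge2^{-k}$, at most one direction can be contracted at the rate $O(\sigma^k)$. So $s$ and $u$ are unique up to sign. Taking $k=1$ gives
$$|s^1|\le2\sigma,\qquad|u^2|\le2\sigma.\tag{4}$$

**Lemma 2.4.** *A long arc that meets $\mathcal G_0^-$ is contained in $\mathcal G^-$. If $p,q\in\mathcal G^-$ lie on one strong unstable leaf, then $u(q)$ is parallel to $H_{pq}u(p)$.*

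*Proof.* Use the identity $A^{-k}(q)H_{pq}=H_{g^{-k}p,g^{-k}q}A^{-k}(p)$, Lemma 2.1, and the uniqueness of the contracted direction. For the condition on sines, note that $y$ varies by at most $2/L+2\eta\le N^{-7}$ on a long arc, and hence also on its preimages. ∎

Let $w$ be a coherent field on a unit arc $\gamma$. Call a time $j\ge1$ *bad* for $z\in\gamma$ if
$$|\sin x_j|<N^{-\epsilon}\quad\text{or}\quad|w_{j+1}^1|\le N^{1-\epsilon}|w_{j+1}^2|.$$

**Lemma 2.5.** *(a) The points of $\gamma$ that have at most $\epsilon k$ bad times in $[1,k]$, for every $k$, form a set of length at least $1/2$.*

*(b) If $z$ is such a point and $|w_1^1|>N^{1-\epsilon}|w_1^2|$, then $gz\in\mathcal G_0^+$.*

*Proof.* (a) By (2), being bad at time $j$ confines $x_j$, on each long arc, to four intervals of length $CN^{-\epsilon/2}$. Apply Lemma 2.3 to each possible set of bad times. The excluded points have total length at most
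$$\sum_{k\ge1}2^kC^k(CN^{-\epsilon/2})^{\epsilon k}<1/2.$$

(b) Regard time $0$ as not bad. If neither $j-1$ nor $j$ is bad, then $|w_{j+1}^2|\ge|w_j|/2$, so $|w_{j+1}|\ge\frac12N^{1-\epsilon}|w_j|$. At most $2\epsilon k$ other times lie in $[1,k]$, and at those $|w_{j+1}|\ge|w_j|/(2N)$. Writing $A^k=A^k(gz)$, we obtain
$$\|A^k\|\ge2^{-k}N^{(1-5\epsilon)k}\ge N^{(1-6\epsilon)k}.$$
Let $s_k$ be a unit vector most contracted by $A^k$, so that $|A^ks_k|\le2^k/\|A^k\|$. Then
$$|s_k\wedge s_{k+1}|\le\frac{|A^ks_{k+1}|}{\|A^k\|}\le\frac{2N\cdot2^{k+1}}{\|A^k\|\,\|A^{k+1}\|}\le2^{k+2}N^{-(2-18\epsilon)k}.$$
Hence the directions of $s_k$ converge to that of a unit vector $s$, and
$$|A^ks|\le|A^ks_k|+(2N)^k|s\wedge s_k|\le9\cdot4^kN^{-(1-18\epsilon)k}\le\sigma^k/2.$$
The condition on sines is part of the hypothesis. ∎

On any unit arc we can choose $w$ so that $w_1=(1,0)$ at one point. Then the condition in (b) holds on the whole arc. By (G4) and symmetry,
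$$m(\mathcal G_0^\pm)>0.\tag{5}$$

**Lemma 2.6.** *There is $b_0=b_0(N)>0$ with the following property. For $z\in\mathcal G^+$, the center leaf of $z$ contains a curve*
$$b\mapsto bs+a(b)s^\perp,\qquad|b|\le b_0,$$
*written in coordinates centered at $z$, whose $k$-th image has speed at most $2\sigma^k$ for all $k\ge0$. Moreover $a(0)=a'(0)=0$ and $\mathrm{Lip}(a')\le20N\sigma$.*

*Proof.* We use Perron's method. In coordinates centered along the orbit, the maps between center leaves lift to $\xi\mapsto A(g^kz)\xi+R_k(\xi)$. Here $R_k(0)=0$, $DR_k(0)=0$ and $\mathrm{Lip}(DR_k)\le N+1$.

Put $S_k=A^ks$, $U_k=A^ks^\perp$ and $D_k=U_k\wedge S_k$. Then $|S_k|\le\sigma^k$, $|U_k|\le(2N)^k$ and $|D_k|\ge2^{-k}$.

For $\nu=1,2$, let $\mathcal B_\nu$ be the Banach space of sequences $(\xi_k)_{k\ge0}$ with norm $\sup_k\sigma^{-\nu k}|\xi_k|$. The map $R:\mathcal B_1\to\mathcal B_2$ given by $R(\xi)_k=R_k(\xi_k)$ has $(N+1)$-Lipschitz derivative. Define
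$$(T\zeta)_k=\Big(\sum_{i<k}\frac{U_{i+1}\wedge\zeta_i}{D_{i+1}}\Big)S_k-\Big(\sum_{i\ge k}\frac{\zeta_i\wedge S_{i+1}}{D_{i+1}}\Big)U_k.$$
Since $4N\sigma^2\le1/2$, the two terms are at most $8N\sigma^k\|\zeta\|$ and $4\sigma^{k+1}\|\zeta\|$ respectively. Thus $T:\mathcal B_2\to\mathcal B_1$ is bounded. It satisfies $(T\zeta)_{k+1}=A(g^kz)(T\zeta)_k+\zeta_k$.

By the implicit function theorem, the equation $\xi=b\,(S_k)_k+TR(\xi)$ has a solution $\xi(b)$ for $|b|\le b_0(N)$. It satisfies $\xi(0)=0$ and $\|\xi'(b)\|\le2$, and $\mathrm{Lip}(\xi')$ is bounded in terms of $N$. Each $\xi(b)$ is an orbit.

Its initial point is $bs+a(b)s^\perp$, where $a(b)$ is the image of $R(\xi(b))$ under a linear functional of norm at most $4\sigma$. So $a(0)=a'(0)=0$. After reducing $b_0$,
$$\mathrm{Lip}(a')\le4\sigma(N+1)\big(4+2b_0\,\mathrm{Lip}(\xi')\big)\le20N\sigma.\qquad∎$$

### 2.3 Creating twins.

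For $z\in\mathcal G^-\cap g^{-1}\mathcal G^+$ put
$$\theta(z)=\frac{|A(z)u(z)\wedge s(gz)|}{\sqrt{\det A(z)}}.$$
For $n\ge1$, the set of *near tangencies* is
$$E_n=\{z\in\mathcal G^-\cap g^{-1}\mathcal G^+:\ \theta(z)\le N^{-2n}\}.$$
With this normalization, $z\mapsto\iota gz$ sends $E_n$ onto the corresponding set for $\tilde g$.

We have $Au\wedge s=(Vu^1-u^2)s^2-u^1s^1+O(\eta)$. By (4), every $z\in E_n$ therefore satisfies $|V(z)|\le1$. Consequently
$$\|A(z)\|\le3,\qquad|\sin x(z)|\ge0.9.\tag{6}$$

Suppose that $z\in E_n$ is Lyapunov regular, as almost every point is. Then $u(z)$ has a positive exponent and $s(gz)$ a negative one. Hence $\theta(z)>0$, and the Pesin manifolds $W^s(z)$ and $W^u(z)$ are two-dimensional.

**Proposition 2.7.** *For large $n$, every Lyapunov regular point $z\in E_n$ has a twin $z'\ne z$ such that*
$$d(g^jz,g^jz')\le N^{-2n}\sigma^{|j|}\qquad(j\in\mathbb Z).\tag{7}$$
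*The manifolds $W^s(z)$ and $W^u(z)$ meet transversally at $z'$, and the map $z\mapsto z'$ is Borel.*

*Proof.* Lemma 2.6 gives a stable curve $bs+a(b)s^\perp$ through $gz$. By symmetry it also gives an unstable curve $tu+\tilde a(t)u^\perp$ through $z$. Let $\alpha(t)$ be the image under $g$ of the unstable curve, in coordinates centered at $gz$. Its intersections with the stable curve are the zeros of
$$\Delta(t)=\langle\alpha(t),s^\perp\rangle-a\big(\langle\alpha(t),s\rangle\big).$$
We have $\Delta(0)=0$ and $0<|\Delta'(0)|\le2\theta(z)$.

Take $|t|\le t_0$, with $t_0=t_0(N)$ small. Then $|\alpha'|\le4$ by (6). The function $\Delta'$ is Lipschitz, and we estimate its derivative. By (6) and Lemma 2.6, the terms involving derivatives of $a$ or $\tilde a$ contribute $O(N\sigma)$. By (G2) and (4), the second derivative of the map contributes $\pm N\sin x(z)+O(N\sigma)$. Thus, almost everywhere, $\Delta''$ has a fixed sign and $|\Delta''|\ge N/2$.

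For large $n$ it follows that $\Delta$ has a second zero $t_*$, with $0<|t_*|\le8\theta(z)/N$ and $\Delta'(t_*)\ne0$. Let $z'$ be the point of the unstable curve with parameter $t_*$. Every step of this construction depends on $z$ in a Borel way.

In the coordinates $(x,y)$, the two orbits are at distance at most $2|t_*|\sigma^{|j|}$ for $j\le0$, and at most $8|t_*|\sigma^{j-1}$ for $j\ge1$. Since $N\sigma=N^{20\epsilon}$ is large, (7) follows.

At $z'$, the tangent plane of $W^u(z)$ is spanned by $E^{uu}$ and the tangent of the unstable curve. That of $W^s(z)$ is spanned by $E^{ss}$ and the tangent of the preimage of the stable curve. These two tangents span $E^c$, because $\Delta'(t_*)\ne0$. ∎

### 2.4 Abundance of near tangencies: proof of Theorem 1.

**Proposition 2.8.** *For large $n$ we have $m(E_n)\ge N^{-(2+3\tau)n}$.*

*Proof.* Put $l=\lceil(1+\tau)n\rceil$. Take $p\in\mathcal G_0^-$, and let $\gamma=W(g^{-1}p)$ and $\beta=g\gamma$. By Lemma 2.4, we have $\beta\subset\mathcal G^-$, and $u$ is parallel on $\beta$ to a coherent field $v$.

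*Step 1: contracting the unstable direction.* We select unit arcs in $g^j\beta$ for $j=0,\dots,l$. At stage $0$ we work on $\beta$. At each later stage we work on the image of every arc selected at the previous stage.

On such a long arc, let $r_0$ be the slope of $v_j$ at one point. For $j=0$, (4) gives $|r_0|\le1$. For $j\ge1$ we will have $r_0\in[N/4,N/2]$. Keep the children on which
$$V\in r_0+[2.5/N,\,3.5/N].$$
This condition holds on an interval of values of $x$ of length at least $N^{-2}$. By (3), we keep at least $cN^{-2}L^2$ children. By Lemma 2.2, the slope of $v_{j+1}$ lies in $[N/4,N/2]$ on their images, so the selection can continue.

Along the selected orbits, for $1\le j\le l$,
$$|v_{j+1}|\le2|v_{j+1}^2|\le\frac9N|v_j|,\qquad V(g^jz)\in[N/4,\,N/2+1].\tag{8}$$

*Step 2: completing to a good future.* Let $\gamma_l\subset g^l\beta$ be a selected arc. Its preimage $g^{-l}\gamma_l$ lies in a unit arc. On that arc choose a coherent field $w$ with $w_1=(1,0)$ at one point.

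By (8) and Lemma 2.2, inductively, $|w_{j+1}^1/w_{j+1}^2|\ge N/4-2$ for $1\le j\le l$. Also $|\sin x_j|\ge1/2$ for these $j$. So no time in $[1,l]$ is bad.

Apply Lemma 2.5(a) to $\gamma_l$ and $w_l$, and then Lemma 2.5(b) to $w$. We find that $gz\in\mathcal G^+$ for a set of points $g^lz\in\gamma_l$ of length at least $1/2$.

*Step 3: counting.* For these points, apply $A^l(gz)$ to both vectors in the definition of $\theta$. By (8),
$$\theta(z)\le4N\,(9/N)^l(2\sigma)^l\le N^{-(2-21\epsilon)l}\le N^{-2n}$$
for large $n$. Hence
$$|\gamma\cap g^{-1}E_n|\ge\tfrac12\,(cN^{-2}L^2)^{l+1}(2L^2)^{-(l+1)}.$$
Integrate over $p$, using (G4) and (5). This gives $m(E_n)\ge c_gN^{-(2+\tau/2)(l+1)}$. The proposition follows, because $(2+\tau/2)(1+\tau)<2+3\tau$. ∎

**Proof of Theorem 1.** The set of points with $\Gamma_r(z)\ne\{z\}$ is invariant. By Proposition 2.7, it contains almost all of $E_n$ when $n$ is large. It has positive measure by Proposition 2.8, and full measure by Theorem 1.2. ∎

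## 3. Proof of Theorems 2 and 3

We first show that $E_n$ is thin on every strong unstable arc, even on very short ones.

**Proposition 3.1.** *For large $n$, every integer $k\in[-Mn,\epsilon n]$ and every unit arc $\gamma$,*
$$|\gamma\cap g^kE_n|\le N^{-(2-47\tau)n}.$$

*Proof.* Let $z\in E_n$ and $v_j=A^j(z)u(z)$. By (4) and (6), we have $1/2\le|v_1|\le3$. Decomposing $v_1$ along $s(gz)$ and $s(gz)^\perp$ gives
$$|v_{n+1}|\le3\sigma^n+2N^{-2n}(2N)^n\le10\,\sigma^n|v_1|.$$

Call a time $j$ *steep* if $|v_j^1|\le N^{-1+\tau}|v_j^2|$. If $j$ is not steep, then $|v_{j+1}|\ge|v_{j+1}^2|\ge\frac12N^{-1+\tau}|v_j|$. In all cases $|v_{j+1}|\ge|v_j|/(2N)$. If $q$ times in $[1,n]$ are not steep, it follows that
$$(2N)^{-n}N^{\tau q}\le10\,\sigma^n.$$
Therefore $q\le21\epsilon n/\tau=21\tau n$.

Let $J(z)$ be the set of $j\in[1,n-1]$ such that
$$j>k,\qquad j+1\text{ is steep},\qquad|\sin x_j|\ge N^{-2\epsilon}.$$
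Since $gz\in\mathcal G^+$, for large $n$ we have
$$\#J(z)\ge n-1-21\tau n-2\epsilon n\ge(1-22\tau)n.$$

Fix one of the at most $2^n$ possible sets $J$. Consider the points $z\in E_n\cap g^{-k}\gamma$ with $J(z)=J$. By Lemma 2.4, their vectors $u(z)$ are parallel to a single coherent field.

Let $j\in J$. By (2), on each long arc in $g^{j-k}\gamma$ the values $V(g^jz)$ lie in an interval of length $3N^{-1+\tau}$. On each of the two intervals where $|\sin x|\ge N^{-2\epsilon}$, the function $V$ is monotone with $|V'|\ge N^{1-2\epsilon}$. So $x_j$ is confined to two intervals of length $N^{-2+2\tau}$.

Lemma 2.3, applied with $n-k\le(M+1)n$ generations, now yields
$$|\gamma\cap g^kE_n|\le2^nC^{(M+1)n}N^{-(2-2\tau)(1-22\tau)n}\le N^{-(2-47\tau)n}.\qquad∎$$

**Proposition 3.2.** *Let $K$ be a closed set with $m(K_r)=O(r^\kappa)$. For large $n$, the set*
$$E_n^*=\{z\in E_n:\ d(g^jz,K)>N^{-2n}\sigma^{|j|}\text{ for all }j\in\mathbb Z\}$$
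*has positive measure.*

*Proof.* Put $\delta=N^{-2n}$ and $i=\lfloor\epsilon n\rfloor$. Since $L=\lambda^N$, we have $(2/L^2)^i\le\delta$ for large $n$.

Let $-Mn\le j\le0$, and set
$$Y=g^{i+j}\big(E_n\cap g^{-j}K_\delta\big)=g^{i+j}E_n\cap g^iK_\delta.$$
If $W(z)$ meets $Y$, then $g^{-i}z\in K_{2\delta}$, by the choice of $i$. Property (G4) and Proposition 3.1, with $k=i+j$, give
$$m(E_n\cap g^{-j}K_\delta)=m(Y)\le C_gN^{-(2-47\tau)n}\,m(K_{2\delta})\le C_gN^{-(2+153\tau)n}.$$
The last step uses $2\kappa=200\tau$. Applying this to $\tilde g$ and $\iota K$ gives the same bound for $1\le j\le Mn$.

For the remaining times we use only the invariance of $m$. Since $\sigma\le N^{-1/2}$ and $\kappa M\ge6$,
$$\sum_{|j|>Mn}m\big(g^{-j}K_{\sigma^{|j|}}\big)\le C_g\,\sigma^{\kappa Mn}\le C_gN^{-3n}.$$
Altogether,
$$m(E_n\setminus E_n^*)\le C_g\big(nN^{-(2+153\tau)n}+N^{-3n}\big).$$
For large $n$ this is less than the lower bound for $m(E_n)$ in Proposition 2.8. ∎

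We must also know that twins are typical points. We use Pesin's absolute continuity theorem in the following form.

**Theorem 3.3** ([BP, Chapters 7–8]). *For a volume-preserving $C^2$ diffeomorphism, the set of regular points with nonzero exponents is, up to a null set, a countable union of compact Pesin blocks. The following properties hold.*

1. *On each block, local stable discs have uniform size and vary continuously in the $C^1$ topology. The holonomy along these discs between two $C^1$ transversals preserves null sets in both directions.*
2. *If $m(Y)=0$, then $Y$ has zero leaf volume in $W^u(z)$ for almost every such point $z$. If $Y$ is a Borel set of such points with $m(Y)>0$, then $Y$ has positive leaf volume in $W^u(z)$ for almost every $z\in Y$.*

**Lemma 3.4.** *If $Z$ is a Borel set of full measure and $n$ is large, then $z'\in Z$ for almost every $z\in E_n$.*

*Proof.* Otherwise there is a set $Y\subset E_n$ of positive measure whose twins lie outside $Z$. We may assume that its points belong to one Pesin block $\Lambda$ and return to it infinitely often. By Theorem 3.3(2), there is an unstable manifold $F$ in which $Y$ has positive area and the complement of $Z$ has zero area.

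Let $z\in Y\cap F$. Then $z'\in F$. For a large return time $k$, the point $g^kz'$ lies in the interior of the local stable disc of $g^kz\in\Lambda$. By Proposition 2.7, this disc is transverse to $g^kF$ at both $g^kz$ and $g^kz'$. So $g^kz'$ is the image of $g^kz$ under a holonomy between two small discs of $g^kF$, along the stable discs of the points of $\Lambda$ in a small ball.

The two discs and the ball can be chosen from countable families. Thus $Y\cap F$ is covered by countably many sets of the form $g^{-k}h^{-1}\big(g^k(F\setminus Z)\big)$, where $h$ is such a holonomy. Each has zero area by Theorem 3.3(1). This contradicts the choice of $F$. ∎

**Proof of Theorem 2.** Suppose that $h_m(g,\mathcal P)=h_m(g)$. For every finite partition $\mathcal Q$, Pinsker's formula [Gl, Chapter 14] states that
$$h_m(g,\mathcal P\vee\mathcal Q)=h_m(g,\mathcal P)+H_m\Big(\mathcal Q\ \Big|\ \bigvee_{j\ge1}g^j\mathcal Q\vee\bigvee_{j\in\mathbb Z}g^j\mathcal P\Big).$$
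Since $h_m(g)$ is finite, the last term vanishes. So, almost everywhere, the $\mathcal Q$-atom of a point is determined by its past $\mathcal Q$-itinerary and its full $\mathcal P$-itinerary.

Apply this to a sequence of partitions $\mathcal Q_i$ into cubes whose diameters tend to $0$. We obtain an invariant Borel set $Z$ of full measure such that, for every $i$:

- If two points of $Z$ have the same $\mathcal P$-itinerary, and their $\mathcal Q_i$-itineraries agree before some time, then their $\mathcal Q_i$-itineraries agree at all times. This follows by induction on time.
- If $z\in Z$, then $d(g^{-j}z,\partial\mathcal Q_i)>2^{-j}$ for all large $j$. This follows from the Borel–Cantelli lemma.

Take $K=\partial\mathcal P$ and $n$ large. By Proposition 3.2 and Lemma 3.4, there is a point $z\in E_n^*\cap Z$ with a twin $z'\in Z$.

For every $j$, the closed ball of radius $N^{-2n}\sigma^{|j|}$ around $g^jz$ misses $\partial\mathcal P$. Being connected, it lies in one atom of $\mathcal P$. By (7) it contains $g^jz'$. Hence $z$ and $z'$ have the same $\mathcal P$-itinerary.

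By (7) and the second property of $Z$, their $\mathcal Q_i$-itineraries agree in the remote past. By the first property, $z$ and $z'$ lie in the same atom of every $\mathcal Q_i$. Thus $z=z'$, a contradiction. ∎

**Proof of Theorem 3.** A generator attains the entropy. By Theorem 2 and (1), its boundary has upper box dimension at least $4-\kappa$. This exceeds $3$, so the boundary is not contained in finitely many compact Lipschitz hypersurfaces.

Finally, Theorem 2 applies to partitions into arbitrarily small cubes. By Theorem 1.1, the map $g$ is not entropy expansive. ∎
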